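# The stability curve of a rotating Bose gas near the centrifugal limit: critical velocities, quantum correlation and boson molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with repulsive Gaussian interaction of range $\sigma$ in a rotating two-dimensional harmonic trap, with no lowest-Landau-level approximation and no basis cutoff. Exact diagonalization has supplied the first steps of the $L_z$–$\Omega$ stability curve for particular parameters. We prove how the curve continues for every particle number, range and interaction strength. It has infinitely many steps, of bounded height, and
$$L_z\sim\frac{N(N-1)}{2\eta_N(\sigma)}\,\frac{\ln[1/(1-\Omega)]}{\ln(1+\sigma^{-2})}\qquad(\Omega\to1).$$
The factor $\eta_N$ lies between 1 and 2, does not depend on the strength, and is given by an extremal problem for polynomials. It rises monotonically from the Laughlin value 1 at short range to a disc-packing value at long range, and both limits are uniform in $N$. The von Neumann entropy diverges logarithmically. The atoms form a rotating molecule, whose shape we identify in both limits.

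## I. INTRODUCTION

Soon after dilute atomic gases were Bose condensed [1], experiments showed that they take up rotation through quantized vortices [2]. In an axially symmetric trap, the ground-state angular momentum $L_z$ increases with the angular velocity $\Omega$ through a sequence of jumps [3]. Imran and Ahsan [4] computed this stability curve beyond the lowest Landau level (LLL) for $N=16$ atoms with Gaussian repulsion of range $\sigma=0.1$. They found twelve stable states with $L_z\le5N$, a generally rising von Neumann entropy, and polygonal vortex patterns. They closed by asking how the range affects stability and internal structure. Related calculations reach $N=24$ with $L_z\le4N$ and vary the range [5], or examine localization in Fock space [6]. At higher angular momentum, diagonalization in the LLL with contact or Coulomb forces indicates that the atoms themselves localize into rotating molecules [7].

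Rigorous results cover other regimes. The lowest LLL energy is known for $L_z\le N$ [8]. The triangular vortex lattice has recently been shown to be optimal in the rapidly rotating mean-field theory [9]. As the range tends to zero, the Hamiltonian reduces to a contact model whose stability curve ends at the Laughlin state $L_z=N(N-1)$ [10]. Higher Laughlin states appear in further zero-range limits [11]. To our knowledge, no earlier result describes the curve at a fixed range as $\Omega$ approaches the trap frequency.

The purpose of this work is to determine that asymptotic behavior for the Hamiltonian of Ref. [4], for all values of its parameters. We treat the three quantities studied there: critical velocities, entropy and spatial correlation. The results concern large $L_z$. They do not locate the individual low-lying plateaus.

Several ideas are borrowed. Our main tool is Siciak's extremal function [12]. Functions of this kind are known to govern exponentially small eigenvalues of Toeplitz operators. The closest statement is Finski's [13], for a fixed symbol supported on a proper subset. Gaussian decay is also known to separate classical from quantum behavior in one-particle magnetic problems [14]. Our density bound follows the idea, used for Laughlin states in Ref. [15], of moving one particle and exploiting subharmonicity.

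Section II defines the model and the extremal problem. Section III states and discusses the results, and Sec. IV summarizes them. The proofs are collected in the Appendixes.

## II. MODEL

In oscillator units, and with the axial motion frozen, the Hamiltonian in the co-rotating frame is $H^{rot}=H^{lab}-\Omega L_z$, where $0<\Omega<1$ and
$$H^{lab}=\sum_{i=1}^N\tfrac12\left(-\nabla_i^2+{\bf r}_i^2\right)+W,\qquad W=\frac{{\rm g}_2}{2\pi\sigma^2}\sum_{i<j}e^{-|{\bf r}_i-{\bf r}_j|^2/2\sigma^2}.\tag{1}$$
Here $N\ge2$, ${\rm g}_2>0$ and $\sigma>0$ are arbitrary. We abbreviate
$$M=\frac{N(N-1)}2,\qquad\gamma=\frac{{\rm g}_2}{2\pi\sigma^2},\qquad q=\frac{\sigma^2}{1+\sigma^2},\qquad\beta=\ln\frac1q .$$
Let $E^{lab}(L)$ be the lowest bosonic energy with $L_z=L$, and put
$$\varepsilon(L)=E^{lab}(L)-N-L .$$
Since $E^{lab}(-L)=E^{lab}(L)$, the ground state of $H^{rot}$ minimizes $\varepsilon(L)+(1-\Omega)L$ over $L\ge0$.

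We call $L$ *stable* if it is the unique minimizer on an interval of $\Omega$. Consecutive stable values $L^{i-1}<L^i$ both minimize at the critical velocity given by
$$1-\Omega_c(L^i)=\frac{\varepsilon(L^{i-1})-\varepsilon(L^i)}{L^i-L^{i-1}} .\tag{2}$$

Write a configuration as $z=(z_1,\dots,z_N)\in\mathbb C^N$, with $|z|^2=\sum|z_i|^2$ and $s_{ij}=(z_i-z_j)/\sqrt2$. To each pair we attach an ellipsoid, and $K$ is their union:
$$Q_{ij}(z)=|z|^2+\sigma^{-2}|s_{ij}|^2,\qquad K=\bigcup_{i<j}\{Q_{ij}\le1\}.$$
With $\|F\|_K=\max_K|F|$, define
$$\Phi(z)=\sup\left\{|F(z)|^{2/n}:\ F\text{ a homogeneous polynomial of degree }n\ge1,\ \|F\|_K\le1\right\}.\tag{3}$$
This is the square of the homogeneous Siciak function of $K$, and it is continuous (Appendix B). We set
$$\kappa=\max_{|z|=1}\ln\Phi(z),\qquad\eta_N(\sigma)=\frac{M\kappa}\beta .\tag{4}$$
The set of unit vectors attaining the maximum is denoted by $\mathcal Z$. None of these objects depends on ${\rm g}_2$.

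Finally, $I_N$ is the least value of $\sum|z_i|^2$ when all $|z_i-z_j|\ge1$. Finding it is the penny-packing problem of Graham and Sloane [16].

Constants $C,c>0$, and those implied by $O(\cdot)$, may depend on $N$, ${\rm g}_2$ and $\sigma$ but not on $L$ or $\Omega$.

## III. ANALYTICAL RESULTS AND DISCUSSION

### A. Stability of angular momentum states

Our main result is the asymptotic form of the stability curve.

**Theorem 1.** For all $N\ge2$, ${\rm g}_2>0$ and $\sigma>0$:

(a) $\varepsilon(L)=\exp[-\kappa L+O(\ln L)]$, with $\kappa>0$.

(b) There are infinitely many stable angular momenta, and the jumps $L^i-L^{i-1}$ are bounded.

(c) The critical velocities satisfy $1-\Omega_c(L^i)=\exp[-\kappa L^i+O(\ln L^i)]$. The ground-state angular momentum is
$$L_z(\Omega)=\frac1\kappa\ln\frac1{1-\Omega}+O\!\left(\ln\ln\frac1{1-\Omega}\right)\qquad(\Omega\to1).\tag{5}$$

The termination of the curve at the Laughlin state is therefore special to zero range. For any $\sigma>0$, a positive proportion of all angular momenta is stable. The coupling constant and Landau-level mixing affect only the error terms.

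The next theorem describes the dependence on the range.

**Theorem 2.** The factor $\eta_N(\sigma)$ is nondecreasing in $\sigma$, and
$$\max\left\{1,\ \frac{qM}{2I_N}\right\}\le\eta_N(\sigma)\le\frac M{2I_N}\le2 .\tag{6}$$
Moreover, $\eta_N\to1$ as $\sigma\to0$, and $\eta_N\to M/2I_N$ as $\sigma\to\infty$. Both limits are uniform in $N$.

To interpret this, let $\Delta=\prod_{i<j}(z_i-z_j)$. The Laughlin state $\Delta^m$ [17] has $L=mM$ and interaction energy at most $\gamma Mq^{m+1}$, which corresponds to $\eta_N=1$. The opposite value $M/2I_N$ is that of classical close-packed discs. It equals 1 for $N=2$ and $3/2$ for $N=3$, and it tends to $\pi/\sqrt3$ for large $N$ [16].

For the parameters of Ref. [4], $M=120$ and $\beta=\ln101$, so Eq. (6) gives $0.038<\kappa<0.077$. Asymptotically, each tenfold reduction of $1-\Omega$ adds on average between 29 and 60 units of angular momentum.

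We also have bounds with no unspecified constant. With $a=(L+N)/2I_N$, for every $L\ge0$ and every $x\in(0,\beta]$,
$$\frac{\gamma M}{1+\gamma M}\exp\left\{-\frac\beta x\left[a(e^x-1)+\ln2M\right]\right\}\le\varepsilon(L)\le\gamma M\,q^{L/M-1}.\tag{7}$$
Fix ${\rm g}_2$ and $\sigma$, and take $x=\sqrt{\ln(2M)/a}$. Then Eq. (7) places $-(M/\beta L)\ln\varepsilon(L)$ between $1-o(1)$ and $M/2I_N+o(1)$ whenever $L/(N^2\ln N)\to\infty$, even if $N$ grows with $L$.

### B. Quantum correlation

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the reduced single-particle density matrix, normalized to unit trace. The von Neumann entropy is $S_1=-\sum_\mu\lambda_\mu\ln\lambda_\mu$.

**Theorem 3.** For ground states of $H^{rot}$ with angular momentum $L\to\infty$,
$$\frac{N-1}{2N}\ln L-C\le S_1\le\ln\frac LN+1+o(1),\qquad\lambda_1\le\frac1N+o(1).\tag{8}$$
If no configuration in $\mathcal Z$ has an atom at the origin, then $S_1\ge\frac12\ln L-C$ and $\lambda_1\le CL^{-1/2}$.

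The rising trend of $S_1$ seen in Ref. [4] thus continues without bound, at a logarithmic rate. The degree of condensation used there is at most $\lambda_1$, so it obeys the same upper bounds. In the limit, the most occupied orbital holds no more than one atom.

### C. Internal structure of the states

The set $\mathcal Z$ describes where the atoms are.

**Theorem 4.** (a) Let $\Psi$ be a lowest-energy state with $L_z=L$, and fix $\delta>0$. For large $L$, the configuration $z/\sqrt L$ lies within distance $\delta$ of $\mathcal Z$ with probability at least $1-e^{-cL}$, where $c>0$ depends on $\delta$.

(b) Every $\zeta\in\mathcal Z$ satisfies $|\zeta_i-\zeta_j|^2\ge2\eta_N/M$ for all $i\ne j$.

(c) As $\sigma\to0$, every limit point of configurations in $\mathcal Z$ maximizes $|\Delta|$ on the unit sphere. As $\sigma\to\infty$, every limit point is a rescaled minimizer for $I_N$.

The pair distribution, and with it the conditional probability distribution at a typical reference point, therefore develops a hole of radius proportional to $\sqrt L$. This happens although the potential is bounded and may be very narrow. No unit vector has all squared distances larger than $1/I_N\le4/M$. Hence the minimal spacing is always within a factor $\sqrt2$ of the largest one possible.

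The maximizers of $|\Delta|$ are, up to scale, the ground states of logarithmically repelling points in a harmonic well. The same energy produces the polygonal patterns of classical point vortices [18]. At short range, the atoms thus end up in the patterns that vortices adopt. Table I collects the two limits.

**Table I.** Dependence on the interaction range.

| | $\sigma\to0$ | $\sigma\to\infty$ |
|---|---|---|
| $\eta_N$ | $1$ | $M/2I_N$ |
| $\kappa$, leading order | $M^{-1}\ln\sigma^{-2}$ | $(2I_N\sigma^2)^{-1}$ |
| Shape | logarithmic-gas ground state | optimal penny packing |

## IV. SUMMARY AND OUTLOOK

We have obtained the asymptotic stability curve of the rotating Gaussian Bose gas for every particle number, strength and range, with all Landau levels included. The curve is an infinite staircase with bounded jumps, and it diverges logarithmically at the centrifugal limit. A single extremal function determines both the rate of divergence and the shapes on which the atoms concentrate. The range tunes the system between Laughlin and close-packing behavior.

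Three questions remain open. We have no closed form for $\kappa$ at intermediate range when $N\ge3$. We have not determined which residues of $L$ are stable, nor the exact coefficient of $\ln L$ in the entropy. The limit $N\to\infty$ at fixed filling factor is also not covered.

## APPENDIX A: REDUCTION TO POLYNOMIALS

We have $H^{lab}=N+L_z+2\mathcal N+W$, where $\mathcal N\ge0$ counts counter-rotating oscillator quanta. Let $P$ project onto the kernel of $\mathcal N$, which is the LLL. Its states with $L_z=L$ are $F(z)e^{-|z|^2/2}$, with $F$ symmetric and homogeneous of degree $L$. Write $\mathcal W(F)$ for the normalized expectation of $W$ in such a state, and $\varepsilon_0(L)$ for its minimum.

Let $\Psi$ be a normalized lowest-energy state with $L_z=L$. Then $\langle W\rangle+2\|(1-P)\Psi\|^2\le\varepsilon(L)$. Since $0\le W\le\gamma M$,
$$\|W^{1/2}P\Psi\|\le\|W^{1/2}\Psi\|+\sqrt{\gamma M}\,\|(1-P)\Psi\| .$$
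The Cauchy–Schwarz inequality now gives
$$\|(1-P)\Psi\|^2\le\tfrac12\varepsilon(L),\qquad\langle P\Psi,WP\Psi\rangle\le\left(1+\tfrac12\gamma M\right)\varepsilon(L).\tag{A1}$$
Insert these into $\varepsilon_0=\varepsilon_0\|P\Psi\|^2+\varepsilon_0\|(1-P)\Psi\|^2$ and use $\varepsilon_0\le\gamma M$. Together with the variational principle, this yields
$$\frac{\varepsilon_0(L)}{1+\gamma M}\le\varepsilon(L)\le\varepsilon_0(L).\tag{A2}$$

For a given pair, write $z=(z',s)$, where $s=s_{ij}$ and $z'$ is the orthogonal component. Let $\ell$ be the degree in $s$, which is the relative angular momentum. Integration over $s$ gives, in any LLL state,
$$\left\langle e^{-(e^x-1)|s|^2}\right\rangle=\left\langle e^{-x(\ell+1)}\right\rangle,\qquad\text{so}\qquad\mathcal W(F)=\gamma M\left\langle e^{-\beta(\ell+1)}\right\rangle.\tag{A3}$$
Multiplication by $\sum z_i$ commutes with the $\ell$ of every pair, so it maps eigenfunctions of $PWP$ to eigenfunctions with the same eigenvalue. Hence $\varepsilon_0$ is nonincreasing.

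**Proof of Eq. (7).** The state $\Delta^m$, with $m$ even, has degree $mM$ and $\ell\ge m$. Taking the largest even $m\le L/M$ gives the upper bound.

For the lower bound, note that in an LLL state $|z|^2$ has a gamma distribution with mean $L+N$. Its median is smaller than its mean. So with probability at least $1/2$ we have $|z|^2\le L+N$, and then some pair has $|s|^2\le a$. By symmetry, a given pair does so with probability at least $1/2M$. Equation (A3) and Jensen's inequality give
$$\frac{e^{-a(e^x-1)}}{2M}\le\left\langle e^{-x(\ell+1)}\right\rangle\le\left(\frac{\mathcal W(F)}{\gamma M}\right)^{x/\beta},\qquad0<x\le\beta.\tag{A4}$$
With Eq. (A2), this is the lower bound. ∎

## APPENDIX B: ENERGIES AND CRITICAL VELOCITIES

### 1. The extremal function

The set $K$ is permutation invariant and lies in the unit ball. Testing Eq. (3) with linear forms, and using $z/\sqrt{Q_{ij}(z)}\in K$, we get
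$$\Phi(tz)=|t|^2\Phi(z),\qquad|z|^2\le\Phi(z)\le\min_{i<j}Q_{ij}(z).\tag{B1}$$
A linear map $A$ sends $K$ into $bK$, where $b=1+q^{-1/2}\|A-1\|$. Replacing $F$ by $F\circ A$ in Eq. (3) shows that $\Phi(Az)\le b^2\Phi(z)$. Any $z\neq0$ can be sent to $w$ by a map with $\|A-1\|=|w-z|/|z|$. Therefore $\ln\Phi$ is locally Lipschitz away from the origin. As a continuous supremum of plurisubharmonic (psh) functions, it is psh.

Let ${\rm av}$ denote the average over the unit sphere, and let $D_n=\binom{n+N-1}{N-1}$. For $F$ homogeneous of degree $n$, the reproducing kernel gives
$${\rm av}|F|^2\le\max_{|z|=1}|F|^2\le D_n\,{\rm av}|F|^2 .$$
The map $T(z',s)=(z',\sqrt q\,s)$ takes the unit ball onto $\{Q_{ij}\le1\}$. For symmetric $F$, a change of variables gives
$$\mathcal W(F)=\gamma Mq\,\frac{{\rm av}|F\circ T|^2}{{\rm av}|F|^2},\qquad\max_{|z|=1}|F\circ T|=\|F\|_K.\tag{B2}$$
Combining these relations with $|F|^2\le\|F\|_K^2\Phi^n$, we obtain
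$$\frac{|F(z)|^2}{{\rm av}|F|^2}\le\frac{D_n\mathcal W(F)}{\gamma Mq}\,\Phi(z)^n,\qquad\mathcal W(F)\le\gamma MqD_n\frac{\|F\|_K^2}{\max_{|z|=1}|F|^2}.\tag{B3}$$
Averaging the first inequality over the sphere gives
$$\varepsilon_0(L)\ge\gamma Mq\,D_L^{-1}e^{-\kappa L}.\tag{B4}$$
Comparison with Eqs. (7) and (A2) shows that $\kappa\ge\beta/M>0$.

### 2. Trial states

**Lemma.** For each $\zeta\in\mathcal Z$ and each large $L$, there is a nonzero symmetric homogeneous $F$ of degree $L+O(\ln L)$ with
$$|F(\zeta)|^2\ge L^{-C}e^{\kappa L}\|F\|_K^2 .$$

*Proof.* We use the Ohsawa–Takegoshi theorem in its one-point form [19]. If $\varphi$ is psh on a ball $B\subset\mathbb C^N$ and finite at $\zeta\in B$, there is a holomorphic $f$ on $B$ with $f(\zeta)=1$ and $\int_B|f|^2e^{-\varphi}\le C_Be^{-\varphi(\zeta)}$. The constant depends only on $B$.

Take $B=\{|z|<2\}$ and $\varphi=L\ln\Phi$. For $\frac12\le|z|\le\frac32$, the weight $\Phi^L$ varies by a bounded factor on the ball of radius $1/L$ about $z$. The mean-value inequality then gives
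$$|f(z)|^2\le CL^{2N}e^{-\kappa L}\Phi(z)^L .$$
Expand $f=\sum f_n$ in homogeneous polynomials. Cauchy's estimate at the radii $\frac12$ and $\frac32$ gives, for $|z|=1$,
$$|f_n(z)|^2\le CL^{2N}(2/3)^{2|n-L|}e^{-\kappa L}\Phi(z)^L.\tag{B5}$$
At $z=\zeta$, the terms with $|n-L|>C'\ln L$ sum to at most $1/2$ if $C'$ is large. Since $\sum f_n(\zeta)=1$, some $n=L+O(\ln L)$ has $|f_n(\zeta)|\ge1/L$. On the boundary of each ellipsoid, $\Phi\le1$ and $q\le|z|^2\le1$. So Eq. (B5) implies $\|f_n\|_K^2\le L^Ce^{-\kappa L}$.

It remains to symmetrize. For each permutation $\pi$ with $\pi\zeta\notin\mathbb C\zeta$, choose a linear form equal to 1 at $\zeta$ and 0 at $\pi\zeta$. Let $G$ be their product, multiplied by a power of $\sum\bar\zeta_iz_i$ so that $N!$ divides the degree of $Gf_n$. The degree of $G$ can be kept bounded. Put
$$F=\sum_\pi(Gf_n)\circ\pi .$$
If $\pi\zeta=\omega\zeta$, then $\omega^{N!}=1$. Hence $F(\zeta)$ is a positive integer multiple of $f_n(\zeta)$, while $\|F\|_K\le C\|f_n\|_K$. ∎

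**Proof of Theorem 1(a).** The Lemma and Eq. (B3) give $\varepsilon_0(n)\le L^Ce^{-\kappa L}$ for some $n=L+O(\ln L)$. Since $\varepsilon_0$ is nonincreasing, $\varepsilon_0(L)\le L^Ce^{-\kappa L}$ holds for all large $L$, with a larger $C$. Equations (B4) and (A2) complete the proof. ∎

### 3. Concentration and step size

**Proof of Theorem 4(a).** Suppose $F$ has degree $L$ and $\mathcal W(F)\le L^Ce^{-\kappa L}$. By Eq. (B3), the probability density of $z/|z|$ on the sphere is at most $L^{C'}(e^{-\kappa}\Phi)^L$. This is exponentially small outside any neighborhood of $\mathcal Z$. The gamma-distributed variable $|z|^2/L$ concentrates exponentially at 1. By Eq. (A1), these statements apply to $P\Psi$, and $(1-P)\Psi$ has exponentially small norm. ∎

**Proof of Theorem 1(b,c).** Since $\varepsilon(L)>0$ and $\varepsilon(L)\to0$, no fixed $L$ remains a minimizer as $\Omega\to1$. So there are infinitely many stable values.

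By the Lemma, each $\zeta\in\mathcal Z$ admits a symmetric homogeneous $G$ with $\|G\|_K=1<|G(\zeta)|$. By compactness, finitely many such polynomials $G_1,\dots,G_J$ satisfy $\max_j|G_j|\ge e^c>1$ on a neighborhood of $\mathcal Z$ in the sphere. After taking powers, we may assume they have a common degree $n$.

Let $F$ minimize $\mathcal W$ in degree $L$. For large $L$, that neighborhood carries at least half of ${\rm av}|F|^2$. Thus, for every $k\ge1$,
$$\sum_j{\rm av}|G_j^kF|^2\ge\tfrac12e^{2ck}\,{\rm av}|F|^2,\qquad\sum_j{\rm av}|(G_j^kF)\circ T|^2\le J\,{\rm av}|F\circ T|^2 .$$
Equation (B2) gives $\varepsilon_0(L+nk)\le2Je^{-2ck}\varepsilon_0(L)$. Fix $k$ large and set $p=nk$. By Eq. (A2),
$$\varepsilon(L+p)\le\tfrac12\varepsilon(L)\qquad\text{for all large }L.$$

Put $\mu_i=1-\Omega_c(L^i)$. At this velocity $L^{i-1}$ is a minimizer, and comparing it with $L^{i-1}+p$ gives $p\mu_i\ge\frac12\varepsilon(L^{i-1})$. Equation (2) gives $\mu_i(L^i-L^{i-1})\le\varepsilon(L^{i-1})$. For large $i$, therefore,
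$$L^i-L^{i-1}\le2p,\qquad\frac{\varepsilon(L^{i-1})}{2p}\le\mu_i\le\varepsilon(L^{i-1}).$$
With part (a), this proves (b) and the formula for $\Omega_c$. For $\mu_{i+1}\le1-\Omega\le\mu_i$, every minimizer lies between $L^{i-1}$ and $L^{i+1}$. Equation (5) follows. ∎

## APPENDIX C: DEPENDENCE ON THE RANGE

### 1. Separation, general bounds and long range

Let $\zeta=(z',s)\in\mathcal Z$ and $\theta=|s|^2$. By the three-circles theorem,
$$f(x)=\max_{|t|^2=e^x}\ln\Phi(z',ts)$$
is convex. It satisfies $f(x)\le\kappa+\ln(1-\theta+\theta e^x)$, with equality at $x=0$. Its slope at $x=0$ is therefore $\theta$, and convexity gives $f(-\beta)\ge\kappa-\beta\theta$.

On the other hand, $Q_{ij}(z',ts)=1$ when $|t|^2=q$, so $f(-\beta)\le0$. Hence $\theta\ge\kappa/\beta$. This is Theorem 4(b).

Since $|\zeta|=1$, the separation implies $1\ge(2\eta_N/M)I_N$. Next, $N$ disjoint discs of radius $1/2$ have a second moment at least that of one centered disc of the same total area. This gives $I_N+N/8\ge N^2/8$, so $M/2I_N\le2$. The bound $\eta_N\ge1$ was obtained after Eq. (B4).

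Now let $\omega$ be an optimal packing rescaled to unit norm, so that $|s_{ij}(\omega)|^2\ge1/2I_N$. The linear form $F=\sum\bar\omega_iz_i$ has $F(\omega)=1$ and
$$\|F\|_K^2=\max_{i<j}\left[1-(1-q)|s_{ij}(\omega)|^2\right]\le1-\frac{1-q}{2I_N}.$$
Thus $\kappa\ge(1-q)/2I_N$. Since $\beta\le\sigma^{-2}$, we have $(1-q)/\beta\ge q$, and Eq. (6) follows.

Equation (6) gives the limit $\sigma\to\infty$, uniformly in $N$. It also shows that squared distances in $\mathcal Z$ are at least $q/I_N$. This proves the second half of Theorem 4(c).

For monotonicity, minimize the second inequality of Eq. (A4) over $F$ and let $L\to\infty$. Regarding $\kappa$ as a function of $\beta$, we get $\kappa(x)\ge(x/\beta)\kappa(\beta)$ for $x\le\beta$. So $\kappa/\beta$ is nondecreasing in $\sigma$.

### 2. Short range at fixed $N$

We use two standard facts [20].

1. Suppose psh functions $v_k$ on $\mathbb C^N$ are locally uniformly bounded above and do not tend locally uniformly to $-\infty$. Then a subsequence converges in $L^1_{loc}$ to a psh function $v$, and $\limsup v_k(\zeta_k)\le v(\zeta)$ whenever $\zeta_k\to\zeta$.
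2. A psh function extends across an analytic hypersurface near which it is locally bounded above. It always extends across an analytic set of codimension at least two.

Take $\sigma_k\to0$ and $\zeta_k\in\mathcal Z(\sigma_k)$. Passing to a subsequence, assume $\zeta_k\to\zeta$ and $\kappa/\beta\to\alpha\ge1/M$. The functions $v_k=\ln\Phi-\kappa$ satisfy $v_k\le\ln|z|^2$ and $v_k(\zeta_k)=0$. By the first fact, a further subsequence has a psh limit $v$ with
$$v\le\ln|z|^2,\qquad v(\zeta)=0,\qquad v(tz)=v(z)+\ln|t|^2 .$$

Fix a pair and fix $z'$. On $|s|^2=1$ we have $v_k\le\ln(1+|z'|^2)$. On $|s|^2=q$, Eq. (B1) gives $v_k\le\ln(1+|z'|^2)-\kappa$. The maximum principle in the annulus yields
$$v_k\le\ln(1+|z'|^2)+\frac\kappa\beta\ln|s|^2,\qquad q\le|s|^2\le1 .$$
In the limit, $v\le\ln(1+|z'|^2)+\alpha\ln|s|^2$ for $0<|s|<1$.

Hence $h=v-\alpha\ln|\Delta|^2$, which is psh where $\Delta\ne0$, is locally bounded above near every point where exactly one pair coincides. By the second fact, it extends to a psh function on $\mathbb C^N$. It scales as
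$$h(tz)=h(z)+(1-\alpha M)\ln|t|^2 .$$
Since $h$ is bounded above near the origin, $\alpha M\le1$. Thus $\alpha M=1$, and $h$ is bounded above everywhere, so it is constant.

This proves $\eta_N\to1$. It also shows that $v=M^{-1}\ln|\Delta|^2+{\rm const}$. As $\zeta$ maximizes $v$ on the sphere, it maximizes $|\Delta|$, which completes Theorem 4(c).

### 3. Uniformity in $N$ at short range

In this subsection $C$ is an absolute constant, $\sigma\le1/4$ and $R\ge2$. Take $\zeta\in\mathcal Z$, and put $\Lambda=M/\eta_N=\beta/\kappa$ and $\xi=\sqrt\Lambda\,\zeta$. Then $|\xi|^2=\Lambda$ and $|\xi_i-\xi_j|^2\ge2$.

Consider the psh function $u=\Lambda[\ln\Phi-\kappa-\ln\Lambda+1]$. Since $\Lambda[\ln(y/\Lambda)+1]\le y$ for all $y>0$,
$$u\le|z|^2,\qquad u\le Q_{ij}-\beta,\qquad u(\xi)=|\xi|^2 .$$
Move only atom $i$, by a displacement $x\in\mathbb C$, and define
$$f(x)=u(\xi+xe_i)-|\xi|^2-2\,{\rm Re}(\bar\xi_ix).$$
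This function is subharmonic, with $f(0)=0$ and $f\le|x|^2$. Writing $x_j=\xi_j-\xi_i$ for $j\ne i$, we also have $f\le|x|^2+1-\beta$ on the circle $|x-x_j|=\sqrt2\sigma$.

By separation, at most $4R^2$ of the points $x_j$ lie in the disc $|x|<R$. Remove from this disc the holes of radius $\sqrt2\sigma$ about those points. The origin is not removed. On the perforated disc, define the harmonic function
$$h(x)=\sum_{|x_j|<R}\ln\frac{|R^2-x\bar x_j|^2}{R^2|x-x_j|^2}.$$
It vanishes on $|x|=R$. On the boundary of a hole, the term belonging to that hole is at most $\beta+\ln4R^2$. Every other center is at distance more than 1, so its term is at most $\ln4R^2$. Hence $h\le B:=\beta+4R^2\ln4R^2$ there.

It follows that $f+(\beta-1)h/B\le R^2$ on the whole boundary, and so also at $x=0$. With $\ln_+=\max(\ln,0)$, this reads
$$\sum_{j\ne i}\ln_+\frac{R^2}{|\xi_i-\xi_j|^2}\le\frac{R^2B}{\beta-1}\qquad\text{for every }i.\tag{C1}$$

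We turn this into a density bound. Let
$$k(x)=\ln_+\frac{R^2}{\max(|x|^2,1/4)},\qquad\rho(x)=\sum_jk(x-\xi_j),$$
so that $\int k=\pi(R^2-\frac14)$. The function $\rho$ is continuous, compactly supported, and subharmonic outside the discs $|x-\xi_j|\le1/2$. Its maximum is therefore attained in one of them, say the one about $\xi_i$.

In that disc, the term $j=i$ equals $\ln4R^2$. For $j\ne i$, put $t=|\xi_i-\xi_j|$. The $j$th term is at most $\ln_+(R^2/t^2)+2/t$, and it vanishes if $t\ge R+1/2$. By separation, the corrections $2/t$ sum to at most $CR$. Equation (C1) gives
$$\rho\le A:=\frac{R^2B}{\beta-1}+CR .$$

A nonnegative function bounded by $A$ has second moment at least $(\int\rho)^2/2\pi A$. The second moment of $\rho$ is at most $(\Lambda+NR^2)\int k$. Combining the two,
$$\frac1{\eta_N}=\frac\Lambda M\ge\frac{R^2-1/4}{A}-\frac{2R^2}{N-1}.$$
As $\sigma\to0$ at fixed $R$, we have $A\to R^2+CR$ independently of $N$. Choose first $R$ large, then $N_0$ large, then $\sigma$ small. This makes $\eta_N$ as close to 1 as desired for all $N\ge N_0$. Subsection 2 covers the finitely many $N<N_0$. Theorem 2 is proved. ∎

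## APPENDIX D: SINGLE-PARTICLE DENSITY MATRIX

The center of mass separates in $H^{rot}$, and for $0<\Omega<1$ its unique ground state is the Gaussian. A ground state $\Psi$ is therefore annihilated by the lowering operator of the co-rotating center-of-mass mode. This operator commutes with $P$. Hence the polynomial $F$ of $P\Psi$ is translation invariant.

Introduce the coordinate
$$y=\sqrt{1-1/N}\,z_1-\sqrt{1/N}\,y',\qquad y'=\frac{z_2+\dots+z_N}{\sqrt{N-1}} .$$
Then $F=\sum_ny^nF_n$, where each $F_n$ depends only on differences of $z_2,\dots,z_N$. Expanding $y^n$, we find that the angular momentum $m$ of atom 1 has the distribution
$$p(m)=\sum_{n\ge m}w_n\binom nm\left(1-\frac1N\right)^m\left(\frac1N\right)^{n-m},\qquad w_n\ge0,\quad\sum w_n=1 .$$
These binomial probabilities are at most $C/\sqrt{n+1}$. Therefore $p(m)\le C/\sqrt{m+1}$.

Put $\delta=1/(8M)$. By Theorem 4(a,b), at most one atom satisfies $|z_i|^2\le2\delta L$, except with exponentially small probability. Given $m$, the variable $|z_1|^2$ is gamma distributed with mean $m+1$. It follows that
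$$\sum_{m\le\delta L}p(m)\le\frac1N+e^{-cL},\qquad p(m)\le CL^{-1/2}\quad(m>\delta L).\tag{D1}$$
If no configuration in $\mathcal Z$ has an atom at the origin, compactness of $\mathcal Z$ allows a smaller $\delta$ for which the term $1/N$ is absent. By Eq. (A1), the same bounds hold for $\Psi$ itself.

The density matrix commutes with the single-particle angular momentum, and its block of angular momentum $m$ has trace $p(m)$. So $\lambda_1\le\max_mp(m)$. Moreover, the eigenvalues in the blocks $m>\delta L$ are at most $CL^{-1/2}$ and have total weight at least $1-1/N-e^{-cL}$. The weight is at least $1-e^{-cL}$ in the case without a central atom. This gives the lower bounds on $S_1$ and the upper bounds on $\lambda_1$.

Finally, the two circular oscillator modes of one atom have mean occupations $L/N+o(1)$ and $o(1)$. A mode with mean occupation $x$ has entropy at most $(1+x)\ln(1+x)-x\ln x$. Subadditivity gives $S_1\le\ln(L/N)+1+o(1)$, which completes Theorem 3. ∎

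## REFERENCES

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995).

[2] K. W. Madison *et al.*, Phys. Rev. Lett. **84**, 806 (2000); J. R. Abo-Shaeer *et al.*, Science **292**, 476 (2001).

[3] D. A. Butts and D. S. Rokhsar, Nature **397**, 327 (1999); N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[4] M. Imran and M. A. H. Ahsan, arXiv:2206.14543.

[5] M. Hamid and M. A. H. Ahsan, arXiv:2205.12614.

[6] M. Talib and M. A. H. Ahsan, arXiv:2607.01888.

[7] L. O. Baksmaty, C. Yannouleas and U. Landman, arXiv:cond-mat/0701333; S. M. Reimann *et al.*, arXiv:cond-mat/0602039.

[8] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); M. S. Hussein and O. K. Vorov, Phys. Rev. A **65**, 035603 (2002).

[9] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[10] M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009).

[11] R. Seiringer and J. Yngvason, J. Stat. Phys. **181**, 448 (2020).

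[12] J. Siciak, Trans. Amer. Math. Soc. **105**, 322 (1962).

[13] S. Finski, arXiv:2502.01554.

[14] L. Erdős, arXiv:math-ph/0003023; G. D. Raikov and S. Warzel, arXiv:math-ph/0201006.

[15] N. Rougerie and J. Yngvason, arXiv:1411.2361; E. H. Lieb, N. Rougerie and J. Yngvason, arXiv:1701.09064.

[16] R. L. Graham and N. J. A. Sloane, Discrete Comput. Geom. **5**, 1 (1990).

[17] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[18] L. J. Campbell and R. M. Ziff, Phys. Rev. B **20**, 1886 (1979).

[19] T. Ohsawa and K. Takegoshi, Math. Z. **195**, 197 (1987); J.-P. Demailly, J. Algebraic Geom. **1**, 361 (1992).

[20] L. Hörmander, *Notions of Convexity* (Birkhäuser, 1994), Chaps. 3 and 4; H. Grauert and R. Remmert, Math. Z. **65**, 175 (1956).
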